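\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb C}
\newcommand{\bp}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\D}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\sing}{\operatorname{Sing}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{The Bloch Principle by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\scriptsize We deduce McQuillan's Bloch principle for log canonical surfaces, boundary and bubbles included, from the lemmas of Ahlfors--Schwarz and Brody. At certain orbifold points the original statement needs a correction, which we supply and show to be necessary.}

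\subsection*{Introduction}

Entire curves which omit four general lines of $\bp^2$ lie in the three diagonals, and Bloch, \cite{bloch}, found that the diagonals also account for every divergent sequence of discs. His principle is the expectation that this is typical: if a subvariety $Z$ contains all the entire curves, then discs which keep away from $Z$ should converge. For a compact manifold and $Z=\emptyset$ this is Brody's lemma, \cite{brody}, which Green, \cite{green}, adapted to the presence of a boundary. For surfaces and arbitrary $Z$ it is the subject of McQuillan's paper \cite{mcq}, whose setting we adopt.

Let $(S,B)$ be a log canonical pair, where $S$ is a normal complex projective surface, $B$ is reduced, and $K_S+B$ is ample. Let $P$ be the set of singular points of $S$ which are not quotient singularities. Put $U=S\setminus(B\cup P)$, and let $Q$ be the singular set of $U$. Write $\cS$ and $\cU$ for $S$ and $U$ with their orbifold structure at the quotient singularities. Thus a map to $\cU$ is a holomorphic map to $U$ which lifts locally to the orbifold charts. A sequence of discs $f_n:\D\to S$ \emph{tends to} a closed set $Z$ if every compact subset of $\D$ is eventually mapped into every neighbourhood of $Z$. For a proper Zariski closed $Z\subset S$, the conclusion sought is,

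\smallskip
\noindent{\bf In finito} {\it Every sequence of discs $\D\to\cU$ which does not tend to $Z$ has a subsequence converging to a disc with bubbles in $\cS$, without bubbles in the boundary, \ref{def:bubbles}.}
\smallskip

\noindent The main theorem of \cite{mcq} asserts that this holds if and only if $Z$ contains every non-constant entire map $\bc\to\cU$.

One configuration is overlooked in that assertion. A bubble may be attached at an orbifold point, and the principal component of the limit need not lift to the orbifold there. Accordingly, let $Q_Z$ be the set of points of $Q$ which lie on a complete rational curve contained in $Z\cap U$. Call a non-constant holomorphic map $\bc\to U$ a \emph{limit curve} if, off a closed discrete set, it is a locally uniform limit of maps $\D(r_n)\to\cU$ from discs of radii $r_n\to\infty$. Every non-constant entire map to $\cU$ is a limit curve. The right hypothesis is,

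\smallskip
\noindent{\bf Infinito} {\it $Z$ contains every limit curve which lifts to $\cU$ away from the pre-image of $Q_Z$.}

\smallskip
\noindent{\bf Main Theorem} (\ref{thm:main}, \ref{lem:converse}) {\it Infinito and in finito are equivalent.}
\smallskip

If $Q_Z=\emptyset$, for instance if $U$ is smooth, the curves tested in infinito are exactly the non-constant entire maps to $\cU$, and this is McQuillan's statement unchanged. If $Q_Z\ne\emptyset$ we do not prove his statement as printed, because it can be false: \S\ref{SS:example} gives a counterexample. The conclusion, and the generality of $(S,B)$, are his in all cases. We also obtain the variant \cite[2.2.4]{mcq} for $K_S+B$ nef and big.

The argument of \cite{mcq} makes closed currents out of discs, localises them by Duval's theorem, \cite{duval}, and intersects their derivatives with a tautological bundle. It needs, in addition, an approximation by algebraic families to keep bubbles out of the boundary, and an induction on the components of $B$. None of these steps occurs below. In their place we have one pointwise inequality.

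\smallskip
\noindent{\bf Main Lemma} (\ref{lem:main}) {\it Let $D=\sum D_i$ be a simple normal crossing divisor on a smooth projective surface $X$, and $F\ge0$ a real divisor supported on $D$, with $(K_X+D-F)\cdot D_i>0$ for all $i$. Then there is a metric $\gamma$ with cone singularities along $D$ such that $|s_F|^2\gamma$ has negative holomorphic curvature near $D$.}
\smallskip

Measure derivatives in this metric. By the maximum principle, as used by Ahlfors, \cite{ahlfors}, the point at which Brody rescales is mapped far from $D$, so the resulting entire curve is not in $Z$.

This scheme is not new. Qin and Tian, \cite[Theorem 3.1]{qt}, use it on a compact manifold, without boundary, to bound the derivatives of discs centred off a curve containing all entire curves. They construct a continuous length function which vanishes over that curve and satisfies an inequality like \eqref{eq:main}, rescale with respect to it, and read off an area bound from the inequality. Theirs is the closest earlier work, but their theorem does not address the boundary, the singularities, or the position of the bubbles, for which we know no treatment other than that of \cite{mcq}. Two observations dispose of these here. The first is that on extracting roots along $D$ its components become totally geodesic, by symmetry. This gives the main lemma with almost no computation, and with a metric which need not vanish along $B$. The second is that letting $F$ decrease to the divisor of log discrepancies confines the bubbles to the support of that divisor, which deals with $B$ and $P$ at once.

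As for the other ingredients, negatively curved metrics near a compact curve go back to Grauert and Reckziegel, \cite{gr}. Roots along the boundary, and the role of adjunction, are already in \cite{mcq}, and the potentials $\log(|s|^2+\delta)$ are a standard device, cf.\ \cite{dp}. Limit curves are a variant of a class of maps used by Guo, Hou and Xie, \cite{ghx}, and orbifold nodes are familiar from \cite{av}.

\section{Metrics and discs}

\subsection{Curvature near a divisor}

Let $X$ be a smooth projective surface with a K\"ahler metric $\om$, and $D=D_1+\dots+D_m$ a simple normal crossing divisor. Metrics are regarded as Hermitian forms, so $\om(\xi)$ is the squared length of $\xi$. Likewise $\ddb\psi$ denotes the complex Hessian, so that $\ddb\psi(f')=(\psi\circ f)_{z\bar z}$. Give the canonical section $s_i$ of $\mathcal O(D_i)$ a smooth norm $|s_i|\le1$, and for $F=\sum b_iD_i$ put $|s_F|=\prod|s_i|^{b_i}$.

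For $N\ge2$ let $\cX_N$ be the orbifold of $N$th roots along $D$. Its charts are $(x,y)=(u^N,v)$ where $D=\{x=0\}$, and $(x,y)=(u^N,v^N)$ where $D=\{xy=0\}$. By a \emph{cone metric} we mean a smooth Hermitian metric $\gamma$ on some $\cX_N$, viewed on $X\setminus D$. It dominates a multiple of $\om$. If $f$ is a disc in $X$, not contained in $D$, with $f(0)\in D$, then
\begin{equation}\label{eq:cone}
\gamma(f'(z))=O(|z|^{2/N-2})\qquad(z\to0).
\end{equation}

\begin{lem}\label{lem:main}
Let $F=\sum b_iD_i$, with real $b_i\ge0$, satisfy $(K_X+D-F)\cdot D_i>0$ for all $i$. Then there are a cone metric $\gamma\ge\om$, a compact set $\Lambda\subset X\setminus D$, and constants $c,C>0$ such that $h=|s_F|^2\gamma$ satisfies
\begin{equation}\label{eq:main}
\bigl(\log h(f')\bigr)_{z\bar z}\ \ge\ c\,\gamma(f')-C\,\mathbf 1_\Lambda(f)\,h(f')
\end{equation}
for every holomorphic map $f$ from a plane domain to $X\setminus D$, wherever $f'\neq0$.
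\end{lem}

\begin{proof}
Let $\Theta$ be the smooth form on $X$ equal to $-\ddb\log|s_F|^2$ off $D$.

\emph{The metric along $D$.} In $\cX_N$ the curve $D_i$ has an orbifold point of order $N$ at each of its $k_i$ crossings. By adjunction its orbifold canonical degree is $(K_X+D)\cdot D_i-k_i/N$. Fix $N$ so large that this exceeds $F\cdot D_i$ for every $i$. For any orbifold metric $\lambda_i|dv|^2$ on $D_i$, the form $\ddb\log\lambda_i-\Theta|_{D_i}$ then has positive integral. By solving a Laplace equation on the compact orbifold curve $D_i$, we can therefore choose the metric so that
\begin{equation}\label{eq:curve}
\ddb\log\lambda_i-\Theta|_{D_i}>0
\end{equation}
at every point of every chart. There is a Hermitian metric $\gamma_0$ on $\cX_N$ inducing all these metrics. Indeed, take $\lambda_j(u)|du|^2+\lambda_i(v)|dv|^2$ at a crossing, take $|du|^2+\lambda_i(v)|dv|^2$ at other points of $D_i$, and use a partition of unity.

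\emph{Directions tangent to $D$.} Let $\nabla$ and $R$ be the Chern connection and curvature of $\gamma_0$, and put $H(\xi)=-R(\xi,\bar\xi,\xi,\bar\xi)/\gamma_0(\xi)$. For an immersed disc $f$ in a chart, the Gauss equation reads
\begin{equation}\label{eq:gauss}
\bigl(\log\gamma_0(f')\bigr)_{z\bar z}
=H(f')+\frac{\gamma_0\bigl((\nabla_zf')^\perp\bigr)}{\gamma_0(f')}\ \ge\ H(f'),
\end{equation}
where $\perp$ denotes the component orthogonal to $f'$. Suppose that $f$ parametrises $D_i=\{u=0\}$. Then $f$ is fixed by the holomorphic isometry $(u,v)\mapsto(e^{2\pi\sqrt{-1}/N}u,v)$. Hence so is $\nabla_zf'$, which is therefore tangent to $D_i$, and equality holds in \eqref{eq:gauss}. By \eqref{eq:curve}, $H-\Theta$ is positive on non-zero vectors tangent to any $D_i$.

\emph{The other directions.} The function $|s_i|^{2/N}$ is smooth on $\cX_N$. For $\delta>0$ put $\psi_i=\log(|s_i|^{2/N}+\delta)$. The function $\tau\mapsto\log(e^\tau+\delta)$ is convex with derivative in $[0,1]$, and $\ddb\log|s_i|^2$ extends smoothly across $D_i$. So there is $C_0$, independent of $\delta$, such that
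\[
\ddb\psi_i\ge-C_0\gamma_0
\]
off $D_i$, and by continuity everywhere. At points of $D_i=\{u=0\}$ we have $\ddb\psi_i=\nu_i/\delta$, where $\nu_i=\ddb|s_i|^{2/N}$ is a positive multiple of $|du|^2$.

Choose $\e>0$ so that $\Phi_0=H-\Theta-\e mC_0\gamma_0$ is still positive on non-zero vectors tangent to any $D_i$. Put
\[
\gamma=e^{\e\sum\psi_i}\gamma_0,\qquad \Phi=H-\Theta+\e\sum\ddb\psi_i .
\]
By \eqref{eq:gauss} the left side of \eqref{eq:main} is at least $\Phi(f')$. On the compact set of $\gamma_0$-unit vectors based on $D_i$ we have $\Phi\ge\Phi_0+\e\nu_i/\delta$. Here $\nu_i\ge0$, and $\Phi_0>0$ wherever $\nu_i=0$. So for $\delta$ small, $\Phi$ is positive on all unit vectors based on $D$. By continuity $\Phi\ge c\gamma$ over an open neighbourhood of $D$, for some $c>0$. Over its compact complement $\Lambda$ we have $\Phi\ge c\gamma-Ch$ for some $C$. Finally, multiplying $\gamma$ by a constant changes only $c$ and $C$, so we may arrange $\gamma\ge\om$.
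\end{proof}

\subsection{Limits of discs}

From now on $\Om$ is $\D$ or $\bc$. In a sequence of maps on $\Om$ we only require that each compact subset eventually lies in the domain.

\begin{defn}\label{def:bubbles}
Let $Y$ be a projective variety. Maps $f_n:\Om\to Y$ \emph{converge with bubbles} if their graphs converge, locally over $\Om$ in the Hausdorff sense, to
\[
\Gamma=\mathrm{graph}(f)\cup\bigcup_{z\in\Sigma}\{z\}\times R_z .
\]
Here $f:\Om\to Y$ is holomorphic, $\Sigma\subset\Om$ is closed and discrete, and $R_z\ni f(z)$ is the image of a tree of rational curves attached to $\Om$ at $z$. The irreducible curves in the $R_z$ are the \emph{bubbles}. The convergence to $f$ is locally uniform away from those $z$ for which $R_z$ contains a bubble.

For $Y=S$ we say that there are \emph{no bubbles in the boundary} if each $R_z$ meets $B\cup P$ at most in $f(z)$, and $f$ meets $B\cup P$ only when $f(\Om)\subset B\cup P$; cf.\ \cite[1.3.7]{mcq}.
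\end{defn}

We use Gromov's compactness theorem in the following form.

\begin{fact}[\cite{gromov}, \cite{is}]\label{fact:gromov}
If $f_n:\Om\to X$ have uniformly bounded $\om$-area on each compact set, then a subsequence converges with bubbles. Away from the nodes, each component of the tree at $z$ is a locally uniform limit of maps $w\mapsto f_n(z_n+r_nw)$, with $z_n\to z$ and $r_n\to0$.
\end{fact}

\begin{rmk}\label{rmk:lift}
A locally uniform limit of maps to $\cS$ is a map to $\cS$. Indeed, consider a chart $V\to V/G$, with $V$ a ball and $G$ acting freely off the origin. The local lifts of a non-constant orbifold disc in $V/G$ form a $G$-torsor over the disc. So the whole disc lifts to $V$, and Montel's theorem applies to the lifts. In particular, when \ref{fact:gromov} is applied to discs in $\cU$ on a resolution of $S$, every component of the limit maps to $\cS$ away from the nodes. This is the sense in which it is a disc with bubbles in $\cS$. The nodes may be orbifold points of the source.
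\end{rmk}

We need two more elementary facts. The first is a form of Hurwitz's theorem, used as in \cite{green}. The second is an inequality of Brezis and Merle, \cite{bm}.

\begin{lem}\label{lem:hurwitz}
Let $f_n:\Om\to Y$ converge with bubbles and omit the support $Y_0$ of an effective Cartier divisor. Then $\Gamma\cap(\Om\times Y_0)$ has no isolated point.
\end{lem}

\begin{proof}
Suppose that $x$ is one. Take a compact neighbourhood $W$ of $x$ in $\Om\times Y$ which contains no other point of the intersection, and near which $Y_0$ has an equation $b$. For some $\e>0$ and all large $n$, we have $|b|\ge\e$ on $\mathrm{graph}(f_n)\cap\partial W$. The maximum principle for $1/(b\circ f_n)$ gives the same bound on $\mathrm{graph}(f_n)\cap W$. But these graphs accumulate at $x$, where $b=0$.
\end{proof}

\begin{lem}\label{lem:bm}
Let $\phi_n\ge0$ be smooth functions on a closed disc. Suppose that they are uniformly bounded on its boundary, and that $(\phi_n)_{z\bar z}$ is bounded in $L^1$. Then $e^{t\phi_n}$ is bounded in $L^2$ for all sufficiently small $t>0$.
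\end{lem}

\begin{proof}
We may take the unit disc, whose Green function is at most $\log(2/|z-w|)$. Thus
\[
\phi_n(z)\le C+M\int\log\frac2{|z-w|}\,d\mu_n(w)
\]
for probability measures $\mu_n$ on the disc and constants $C,M>0$ independent of $n$. By convexity of the exponential, $e^{\phi_n(z)/M}\le e^{C/M}\int2|z-w|^{-1}d\mu_n(w)$. The integral of the right side in $z$ is bounded, so any $t\le1/(2M)$ will do.
\end{proof}

\section{Log canonical surfaces}

\subsection{Models and weights}

We keep the notation of the introduction, but assume only that $K_S+B$ is nef and big. Let $B_0$ be the union of the components of $B$ on which it has degree zero. In the ample case $B_0=\emptyset$. Fix a proper Zariski closed set $Z\subset S$.

Let $\mu:S'\to S$ be a dlt modification of $(S,B)$, \cite[3.1]{kk}. What we use is that $\mu$ is projective and an isomorphism over $U$, that $S'$ is $\mathbb Q$-factorial, and that $B'=\mu^{-1}(B\cup P)$ is a divisor which, taken reduced, satisfies $K_{S'}+B'=\mu^*(K_S+B)$. Choose a resolution $\rho:X\to S$ factoring through $S'$, such that
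\[
D=\rho^{-1}(Z\cup B\cup\sing S)
\]
is a simple normal crossing divisor and $\rho$ is an isomorphism off $D$. Write
\begin{equation}\label{eq:discrep}
K_X+D=\rho^*(K_S+B)+A,\qquad A=\sum a_iD_i .
\end{equation}
The $a_i$ are log discrepancies, so $a_i\ge0$. Moreover:
\begin{enumerate}
\item[(a)] If $D_i$ is the proper transform of a component of $B'$, then $a_i=0$.
\item[(b)] If $a_i=0$, then $\rho(D_i)\subset B\cup P$, because quotient singularities are log terminal.
\end{enumerate}

By the Hodge index theorem, the components $D_i$ orthogonal to $\rho^*(K_S+B)$ have a negative definite intersection matrix. They therefore support an effective divisor $E=\sum e_iD_i$ which has negative degree on each of them. Put $F_t=A+tE$. Then
\[
(K_X+D-F_t)\cdot D_i=\bigl(\rho^*(K_S+B)-tE\bigr)\cdot D_i>0
\]
for all $i$ and all $t$ in some interval $(0,t_0]$. For each such $t$, Lemma \ref{lem:main} provides $\gamma_t$, $h_t$, $\Lambda_t$ and $c_t$. No uniformity in $t$ will be needed. We drop the index when $t=t_0$. Note that $\rho(\supp F)$ lies in the union of $Z\cup B_0$ and a finite set.

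Call a map $f$ from a plane domain to $\cU$ \emph{admissible} if its image is not contained in $\rho(D)$. It then lifts to $X$, and we write $f$ for the lift too. By (b) the lift omits every $D_i$ with $a_i=0$.

\begin{lem}\label{lem:cont}
If $f$ is admissible, then $h_t(f')$ extends continuously by $0$ over the discrete set $f^{-1}(D)$.
\end{lem}

\begin{proof}
Say $f(0)\in D$. By \eqref{eq:cone}, and since $F_t\ge A$, it suffices to show that $|s_A\circ f|=O(|z|)$. Let $\|\cdot\|$ denote the norms induced by a smooth metric on $T_X(-\log D)$, so that $\|f'\|\asymp1/|z|$.

Let $(u,v)$ be coordinates on a chart of $\cU$ at $\rho f(0)$. On $X\setminus D$, near $f(0)$, they are bounded multivalued holomorphic functions. Cauchy's estimate in the coordinates $(\log x,y)$, or $(\log x,\log y)$ at a crossing, shows that $\|du\|$ and $\|dv\|$ are bounded. A power of $du\wedge dv$ generates a multiple of $K_S+B$ at $\rho f(0)$, so $\|du\wedge dv\|\asymp|s_A|$ by \eqref{eq:discrep}. Contracting this form with $f'$ gives
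\[
|s_A\circ f|\,\|f'\|\asymp\|(u\circ f)'\,dv-(v\circ f)'\,du\|=O(1),
\]
since $f$ lifts holomorphically to the chart.
\end{proof}

\begin{lem}\label{lem:schwarz}
For $f$ admissible near the closed unit disc, put
\[
M_t(f)=\max_{|z|\le1}\,(1-|z|^2)^2\,h_t(f'(z)).
\]
If $M_t(f)>2/c_t$, then $f$ maps every point where the maximum is attained into $\Lambda_t$. Consequently $M_t(f)\le C_t(1+M(f))$, with $C_t$ independent of $f$.
\end{lem}

\begin{proof}
The maximum exists by \ref{lem:cont}. If it is positive and attained at $z$, then $|z|<1$, $f(z)\notin D$ and $f'(z)\ne0$. If moreover $f(z)\notin\Lambda_t$, then the second derivative test and \eqref{eq:main} give, at $z$,
\[
\frac2{(1-|z|^2)^2}\ge\bigl(\log h_t(f')\bigr)_{z\bar z}\ge c_t\gamma_t(f')\ge c_th_t(f').
\]
This proves the first assertion. The second follows because $h_t$ and $h$ are comparable over $\Lambda_t$.
\end{proof}

\subsection{Position of the bubbles}

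The next proposition makes no assumption about entire curves. It will be applied twice, first to rescaled discs and then to the given ones.

\begin{prop}\label{prop:compact}
Let $f_n:\Om\to\cU$ be admissible, with $h(f_n')$ uniformly bounded on each compact set. Suppose that $z_n\to z_\infty\in\Om$ and $f_n(z_n)\to p\in X\setminus\supp F$. Then a subsequence converges with bubbles in $X$, and uniformly near $z_\infty$. In $S$, every bubble lies in $Z$, and there are no bubbles in the boundary.
\end{prop}

\begin{proof}
Near $p$, $h$ dominates a multiple of $\om$. Hence a path of small $h$-length which starts close to $p$ stays close to $p$. It follows that the $f_n$ are uniformly Lipschitz near $z_\infty$. It also follows that if $h(f'_n)\to0$ locally uniformly on $\Om$, then $f_n\to p$ locally uniformly, and we are done. So, after passing to a subsequence, we may assume that $\sup_Lh(f_n')$ is bounded away from $0$ for some compact $L\subset\Om$.

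\emph{The area is locally bounded.} Let $\Om'\Subset\Om$ be any disc containing $L$. By \eqref{eq:main} there is a constant $C'$ such that $\theta_n=\log h(f_n')+C'|z|^2$ satisfies
\begin{equation}\label{eq:area}
(\theta_n)_{z\bar z}\ge c\,\om(f_n')
\end{equation}
on $\Om'$, off a discrete set at which $\theta_n$ tends to $-\infty$, \ref{lem:cont}. So $\theta_n$ is subharmonic, and \eqref{eq:area} holds in the sense of measures. The $\theta_n$ are uniformly bounded above, and no subsequence tends to $-\infty$ uniformly on $L$. Such a sequence of subharmonic functions is bounded in $L^1_{\rm loc}$, \cite[4.1.9]{hormander}. Integrating \eqref{eq:area} against a cut-off function now bounds the area on compact subsets of $\Om'$. By \ref{fact:gromov} we may assume that $f_n$ converges with bubbles in $X$. The principal component $f$ satisfies $f(z_\infty)=p$.

\emph{Every bubble lies in $\supp A$.} Suppose that a bubble $R\subset R_\zeta$ does not. Take a ball $W$ centred on $R$ whose closure meets no component of $D$, except possibly $R$ itself. Put $\phi=-e_i\log|s_i|^2$ if $R=D_i$ with $e_i>0$, and $\phi=0$ otherwise. For each $t\in(0,t_0]$ there is a constant $C'_t$ with
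\begin{equation}\label{eq:weight}
\om\le C'_t\,e^{t\phi}h_t\quad\text{on }W\setminus D.
\end{equation}

We check that $\phi_n=\phi\circ f_n$ satisfies the hypotheses of \ref{lem:bm} on a disc about $\zeta$. Only the case $\phi\neq0$ needs comment. Since $a_i=0$, the $f_n$ omit $R$. So $\phi_n$ is smooth, and $|(\phi_n)_{z\bar z}|$ is at most a fixed multiple of $\om(f_n')$, which is locally bounded in $L^1$. Since $R\subset\supp F$, we have $p\notin R$, so $f^{-1}(R)$ is discrete. The $\phi_n$ are then uniformly bounded on a circle about $\zeta$ which avoids $\Sigma\cup f^{-1}(R)$.

We can thus fix $t$ so that $e^{t\phi_n}$ is bounded in $L^2$ near $\zeta$. For this $t$, Lemma \ref{lem:schwarz}, applied on a disc about $\zeta$, bounds $h_t(f'_n)$ near $\zeta$. By \eqref{eq:weight} and Cauchy--Schwarz,
\[
\int_{\{|z-\zeta|<r\}\cap f_n^{-1}(W)}\om(f_n')=O(r),\quad\text{uniformly in }n.
\]
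But by \ref{fact:gromov}, for every $r>0$ the lower limit of the left side is at least the area of $R\cap W$. This is a contradiction.

\emph{The boundary.} By (a), a component of $A$ which is not contracted by $\rho$ maps into $Z$, so the bubbles in $S$ lie in $Z$. Now push the limit forward to $S'$. By (a) again no bubble is contained in $B'$, so each $R_z\cap B'$ is finite. Any point of $\Gamma\cap(\Om\times B')$ off the graph of $f$ would therefore be isolated. If $f(\Om)\not\subset B'$, then every point of this intersection would be isolated. As $B'$ is $\mathbb Q$-Cartier, \ref{lem:hurwitz} excludes such points. Since $B'=\mu^{-1}(B\cup P)$, there are no bubbles in the boundary.
\end{proof}

\subsection{Proof of the theorem}

\begin{thm}\label{thm:main}
Let $K_S+B$ be nef and big, and suppose that infinito holds for $Z$. Then:
\begin{enumerate}
\item[\rm(i)] There is a constant $C$ such that $h(f'(z))\le C(1-|z|^2)^{-2}$ for every admissible $f:\D\to\cU$.
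\item[\rm(ii)] Every sequence of discs $\D\to\cU$ which does not tend to $Z\cup B_0$ has a subsequence converging to a disc with bubbles in $\cS$, without bubbles in the boundary.
\end{enumerate}
In particular in finito holds if $K_S+B$ is ample.
\end{thm}

\begin{proof}
(i) By shrinking the disc, it suffices to bound $M(f)$ for admissible maps defined near the closed disc. Suppose that $M(f_n)\to\infty$, the maximum being attained at $z_n$. Put
\[
r_n=h(f_n'(z_n))^{-1/2},\qquad g_n(w)=f_n(z_n+r_nw).
\]
For $|w|\le\frac14M(f_n)^{1/2}$ we have $|r_nw|\le\frac12(1-|z_n|)$, whence $1-|z_n+r_nw|^2\ge\frac14(1-|z_n|^2)$. On these discs, which exhaust $\bc$, we therefore have
\[
h(g_n')\le16,\qquad h(g_n'(0))=1.
\]
By \ref{lem:schwarz}, $g_n(0)\in\Lambda$ for large $n$. So by \ref{prop:compact} a subsequence converges with bubbles, and uniformly near $0$. Its principal component $g$ has $g(0)\in\Lambda$ and $h(g'(0))=1$. Viewed in $S$, then, $g$ is non-constant and $g(0)\notin Z\cup B\cup P$. As there are no bubbles in the boundary, $g$ maps to $U$ and all the bubbles lie in $Z\cap U$. In particular $g$ is a limit curve.

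If $g(w)\in Q\setminus Q_Z$, then no bubble passes through $g(w)$, by the definition of $Q_Z$. Since the trees are connected, there is no bubble at $w$ in $S$. The convergence in $S$ is thus uniform near $w$, and $g$ lifts to $\cU$ there, \ref{rmk:lift}. So infinito applies to $g$, contrary to $g(0)\notin Z$.

(ii) After passing to a subsequence, there are points $z_n$ converging in $\D$ with $f_n(z_n)\to p\notin Z\cup B_0$. Let $Z'$ be the union of $Z\cup B_0$ with the finitely many points over which $\rho$ is not an isomorphism. It contains $\rho(\supp F)$.

If the subsequence tends to $Z'$, then $p$ is an isolated point of $Z'$. By connectedness of the disc, $f_n\to p$ locally uniformly, and we are done. Otherwise we may choose the subsequence and the $z_n$ afresh so that $p\notin Z'$. Then $f_n$ is admissible for large $n$, and by (i) Proposition \ref{prop:compact} applies. The limit is a disc with bubbles in $\cS$ by \ref{rmk:lift}.
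\end{proof}

The converse completes the main theorem.

\begin{lem}\label{lem:converse}
If in finito holds for $Z$, then $Z$ contains every limit curve.
\end{lem}

\begin{proof}
Let $g=\lim g_n$ be a limit curve not contained in $Z$. Choose $a,b$ off the exceptional discrete set with $g(a)\notin Z$ and $g(b)\ne g(a)$. If $n_k\to\infty$ fast enough, then
\[
f_k(z)=g_{n_k}\bigl(a+(b-a)\sin kz\bigr)
\]
is defined on $\D$. Since $f_k(0)\to g(a)$, this sequence does not tend to $Z$. On any real interval in $\D$, $f_k$ takes both of the values $g_{n_k}(a)$ and $g_{n_k}(b)$ once $k$ is large. So no subsequence converges uniformly near any real point, and none converges with bubbles.
\end{proof}

\begin{rmk}
In \cite[2.2.4]{mcq} the divisor $K_S+B$ is only assumed nef, and its bigness is asserted in the proof as a consequence of the degeneracy of entire curves. In \ref{thm:main} we have made bigness a hypothesis. The main theorem is unaffected.
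\end{rmk}

\begin{rmk}
Over a Du Val point of $U$ all the $a_i$ are at least $1$, so \ref{lem:cont} holds there whether or not $f$ lifts to the chart. The proof therefore works unchanged if the orbifold structure is dropped at any set of Du Val points, these being deleted from $Q$. In particular, on the canonical model of a projective surface of general type, the principle holds for ordinary discs and ordinary entire curves, with no mention of limit curves.
\end{rmk}

\subsection{An orbifold node}\label{SS:example}

\begin{prop}\label{prop:example}
There are a log canonical pair $(S,B)$, with $K_S+B$ ample and $P=\emptyset$, and a curve $Z$ with no component in $B$, such that $Z$ contains every non-constant entire map $\bc\to\cU$ but in finito fails for $Z$.
\end{prop}

\begin{proof}
\emph{The surface.} Let $\mu_5$ act on $\bp^2$ by $[x:y:w]\mapsto[\zeta x:\zeta^2y:w]$. The action is free off the three coordinate points, and preserves each member of the pencil
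\[
ax^5+by^5+cw^5=0,\qquad a+b+c=0 .
\]
Three members consist of five lines through a fixed point, permuted cyclically. The others are smooth and miss the fixed points. Let $M$ be the blow up of the $25$ base points, and $Y=M/\mu_5$. Then $Y\to\bp^1$ has three irreducible special fibres, and its other fibres are smooth of genus $2$. The exceptional curves give five disjoint sections, contained in the smooth locus.

At the image of $o=[0:0:1]$, $Y$ is $\bc^2/\mu_5$ with weights $(1,2)$. Let $\pi:S\to Y$ be the toric blow up with weights $\frac15(1,2)$, and $T$ its exceptional curve. The only singular point $q$ of $S$ on $T$ has the chart $(u,v)/\pm1$, where
\[
x=uv^{1/5},\qquad y=v^{2/5},\qquad x^5-y^5=v(u^5-v).
\]
The fibre through $q$ is thus $T+C$, where $T=\{v=0\}$ and $C=\{v=u^5\}$ meet only at $q$. Hence $T^2=-T\cdot C=-\frac52$. Computing $dx\wedge dy$ gives $K_S=\pi^*K_Y-\frac25T$. So $K_S\cdot T=1$ and $K_S\cdot C=2-1=1$, and $K_S$ is ample over $\bp^1$.

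Let $B$ consist of two of the five sections and $k\ge3$ smooth fibres. The pair $(S,B)$ is log canonical, and $K_S+B$ is ample for large $k$. Let $Z$ be the union of $T$ and the other two special fibres.

\emph{Entire maps.} By Picard's theorem a non-constant entire map to $\cU$ lies in a fibre, which must be special. If it is not in $Z$, it lies in $C$. Now $C$ is the isomorphic image of the proper transform $\ell\subset M$ of the line $x=y$, and $x=u^2$ is a coordinate on it at $q$. Identify $C\cap U$ with $\bc^*$ so that $q=1$. An entire map to $\cU$ with image in $C$ is then an entire function $\varphi$ without zeros, such that $\varphi-1$ has only zeros of even order. So $\varphi=1+\psi^2$, where $\psi$ is entire and omits $\pm\sqrt{-1}$. Hence $\varphi$ is constant.

\emph{A limit curve.} Choose affine coordinates $(s,\eta)$ on $\bp^2$ in which the line $x=y$ is $\eta=0$, and $s$ is the above coordinate on $\bc^*$. Let $p(s)$ be a quartic vanishing at the four base points on this line with $s\ne\infty$. The curves $s\mapsto(s,\e p(s))$ lift to $M$, and the lifts converge to $\ell$, locally uniformly in $s$, as $\e\to0$. For $\e\neq0$ they miss $o$. So on any given compact subset of $\bc^*$, and for small $\e\ne0$, they avoid all the fixed points and the pre-image of $B$, and define maps to the smooth locus of $U$. Putting $s=e^z$ exhibits $\exp:\bc\to C\cap U$ as a limit curve, the convergence being locally uniform off $2\pi\sqrt{-1}\,\mathbb Z$. Since $C\not\subset Z$, in finito fails by \ref{lem:converse}.
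\end{proof}

The step of \cite{mcq} affected is the application of its 1.3.10 to an orbifold, in its 2.1.4. There the principal component of an entire curve with bubbles is treated as an entire map to the orbifold.

\begin{rmk}
The statement of \cite[2.2.4]{mcq} has the same $Z$ in hypothesis and conclusion, and this is what \ref{prop:example} refutes. One might ask only that in finito hold for some larger $Z$. We do not deduce this from the degeneracy of entire maps to $\cU$. However, the preprint \cite[\S\S1, 21]{ghx} states that, on a log smooth surface of log general type, all non-constant principal limits of expanding discs of locally bounded area lie in one divisor. The curve $g$ in the proof of \ref{thm:main} is of this kind when the discs avoid $Q$. Granting that much deeper result, which is used nowhere above, our proof gives in finito for discs in $U\setminus Q$, and a suitable $Z$, unconditionally.
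\end{rmk}

\end{document}
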